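\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tmx}{\text{$t$-{\rm Max}}}
\newcommand{\ra}{\Rightarrow}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{$t$-super potency and generalized Krull domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Houston and Zafrullah gave four characterizations of generalized Krull domains in terms of potency, the chief one being that they are the $t$-super potent domains of $t$-dimension one. We give a short, elementary proof of all four. It works with two elements attached to a maximal $t$-ideal $M$ of the domain $R$: an element of the quotient field that lies in the localization at every maximal $t$-ideal except $M$, and a nonzero nonunit of $R_M$ that is comparable, under divisibility, to every element of $R_M$.
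\end{abstract}

\maketitle

\section*{Introduction}

In a Krull domain every nonzero ideal is $t$-invertible, and in one of Ribenboim's generalized Krull domains \cite{ri} the same is true of every nonzero finitely generated ideal. Houston and Zafrullah \cite{hz} found that, in $t$-dimension one, a small supply of $t$-invertible ideals at each maximal $t$-ideal already forces a domain to be generalized Krull. They obtained this at the end of a general study of $\star$-super potency. Our purpose is to prove their theorem, with all five of its equivalent conditions, directly from the definitions.

Let $R$ be a domain and $K$ its quotient field. If $I$ is a nonzero fractional ideal, we write $I^{-1}=(R:_K I)$ and $I^v=(I^{-1})^{-1}$, and $I^t$ is the union of the $J^v$ as $J$ runs over the nonzero finitely generated submodules of $I$. One calls $I$ a \emph{$t$-ideal} if $I^t=I$ and \emph{$t$-invertible} if $(II^{-1})^t=R$. The set of ideals maximal among the proper integral $t$-ideals is denoted by $\tmx(R)$. Its members are nonzero primes, every proper integral $t$-ideal lies in one of them, and $R=\bigcap_{M \in \tmx(R)}R_M$; we use these standard facts freely. When all of them have height one, $R$ has \emph{$t$-dimension one}.

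Following \cite{hz}, a nonzero finitely generated ideal $I$ of $R$ is \emph{$t$-rigid} if exactly one maximal $t$-ideal contains it. A $t$-rigid ideal $I$ is \emph{$t$-super rigid} if all finitely generated ideals of $R$ containing $I$ are $t$-invertible. The domain $R$ is \emph{$t$-potent} (\emph{$t$-super potent}) if there is a $t$-rigid ($t$-super rigid) ideal inside every maximal $t$-ideal.

The theorem in question is \cite[Theorem 5.9]{hz} (we use the numbering of the arXiv version). Its proof there has three supports. The first is a local characterization of super potency, obtained by extending star operations to flat overrings. The second is the arithmetic of super rigid ideals: their products, their powers, and the ideal $\bigcap (I^n)^t$. The third is the star operation induced by a defining family of primes, used together with a finite character theorem that goes back to Anderson, Chang, and Zafrullah \cite[Corollary 1.7]{acz}. In related work, Anderson, Anderson, and Zafrullah \cite[Section 3]{aaz} had combined potency with complete integral closure in Pr\"ufer $v$-multiplication domains. Later, Anderson and Zafrullah \cite{az} approached these rings by factoring principal ideals into super homogeneous ideals, and Fontana and Zafrullah \cite[Section 4]{fz} treated the local case by means of the comparable elements of \cite{gmz} and a Kaplansky-type theorem.

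We need none of this theory. The main idea is to replace a rigid ideal $I$ by a single element $u \in I^{-1} \setminus R$. Such an element occurs in \cite[Proposition 5.5]{hz}, in connection with sharpness, but plays no part in the proof of the theorem there. Here it does three jobs. It multiplies a nonmaximal prime into itself, which gives height one; it locates an essential prime, which gives a valuation domain; and it generates $K$ over that valuation domain, which gives finite character. In Section~\ref{s:basic} we record two short lemmas, and in Section~\ref{s:tdim1} we prove the theorem.

\section{Basic results on $t$-rigid ideals} \label{s:basic}

We first recall three familiar facts, with the reason for each.

\begin{enumerate}
\item[(A)] \emph{If a subset of $R$ lies in no maximal $t$-ideal, then the same is true of one of its finite subsets.} Indeed, the ideal $A$ that it generates has $A^t=R$, so $1 \in J^v$ for some finitely generated $J \subseteq A$.

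\item[(B)] \emph{A nonzero finitely generated ideal $J$ is $t$-invertible if and only if $JR_M$ is principal for all $M \in \tmx(R)$.} Indeed, $J^{-1}R_M=(JR_M)^{-1}$, so $JJ^{-1} \nsubseteq M$ precisely when $JR_M$ is invertible, that is, principal.

\item[(C)] \emph{If $M$ is a height-one prime and $0 \ne c \in MR_M$, then $R_M[1/c]=K$.} Indeed, $R_M[1/c]$ has no nonzero prime.
\end{enumerate}

The two lemmas below supply the elements with which we shall work. Neither observation is new. For the first see the proof of \cite[Proposition 5.5]{hz}, which credits \cite{ghl}, and for the second compare \cite[Theorem 1.11(5)]{hz}.

\begin{lemma} \label{l:u} Let $I$ be a nonzero finitely generated ideal contained in $M \in \tmx(R)$. Then there is an element $u \in K \setminus R$ with $uI \subseteq R$, and $u \in R_P$ for each prime $P \nsupseteq I$. If $I$ is $t$-rigid, then
\begin{equation} \label{e:pole} \tag{$*$}
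u \notin R_M, \quad \text{while} \quad u \in R_N \text{ for all } N \in \tmx(R) \setminus \{M\}.
\end{equation}
\end{lemma}
\begin{proof} Since $I^v \subseteq M$, we may pick $u \in I^{-1} \setminus R$. If $s \in I \setminus P$, then $u=(us)/s \in R_P$. For $t$-rigid $I$ this gives the second half of \eqref{e:pole}, and the first half follows because $u \notin R$.
\end{proof}

\begin{lemma} \label{l:c} Let $I$ be a $t$-super rigid ideal contained in $M \in \tmx(R)$. Then $IR_M=cR_M$ for some nonzero $c \in MR_M$, and each $y \in R_M$ satisfies $y \in cR_M$ or $c \in yR_M$.
\end{lemma}
\begin{proof} The element $c$ exists by (B). Multiplying $y$ by a unit of $R_M$, we may take $y \in R$. Then (B), applied to $I+yR$, gives $(c,y)R_M=dR_M$ for some $d$. Thus $c/d$ and $y/d$ generate the unit ideal of the local ring $R_M$, and so one of them is a unit.
\end{proof}

\section{Generalized Krull domains} \label{s:tdim1}

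The remaining terminology is as follows. A \emph{defining family} for $R$ is a set $\mc P$ of primes with $R=\bigcap_{P \in \mc P} R_P$; it has \emph{finite character} if no nonzero element of $R$ belongs to infinitely many of its members. A prime $P$ is \emph{essential} when $R_P$ is a valuation domain. The domain $R$ is \emph{essential} if some defining family consists of essential primes, and it is a \emph{generalized Krull domain} if some defining family of finite character consists of essential primes of height one. A \emph{P$v$MD} is a domain whose nonzero finitely generated ideals are all $t$-invertible. By (B), this means that every maximal $t$-ideal is essential, which is Griffin's criterion \cite[Theorem 5]{gr}. Finally, $R$ is \emph{completely integrally closed} if there are no $u \in K \setminus R$ and $0 \ne a \in R$ with $au^n \in R$ for all $n \ge 1$. Rank-one valuation domains have this property, their value groups being archimedean, and it passes to intersections.

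A field has no maximal $t$-ideals and, with the empty defining family, satisfies all of the conditions below. We therefore assume in the proof that $R \ne K$.

\begin{theorem}[{Houston--Zafrullah \cite[Theorem 5.9]{hz}}] \label{t:main} For a domain $R$, each of the following conditions implies the others.
\begin{enumerate}
\item $R$ is a generalized Krull domain.
\item $R$ is essential, $t$-potent, and of $t$-dimension one.
\item $R$ is a P$v$MD, $t$-potent, and of $t$-dimension one.
\item $R$ is $t$-super potent and completely integrally closed.
\item $R$ is $t$-super potent and of $t$-dimension one.
\end{enumerate}
\end{theorem}

\begin{proof} (1) $\ra$ (3): Let $\mc P$ be a defining family as in the definition of a generalized Krull domain, let $M \in \tmx(R)$, and take $0 \ne a \in M$. For each of the finitely many $P \in \mc P \setminus \{M\}$ containing $a$, choose an element of $M \setminus P$; this is possible because $P$ has height one. Together with $a$, these elements generate an ideal $I \subseteq M$ that lies in no member of $\mc P \setminus \{M\}$. By Lemma~\ref{l:u}, some $u \notin R$ lies in $R_P$ for all $P \in \mc P \setminus \{M\}$, and this forces $M \in \mc P$. Thus $\tmx(R) \subseteq \mc P$. Hence every maximal $t$-ideal is essential of height one, and the ideals $I$ just constructed are $t$-rigid.

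\smallskip
(3) $\ra$ (4): In a P$v$MD, $t$-rigid ideals are $t$-super rigid by definition. Also, $R$ is completely integrally closed, being the intersection of the rank-one valuation domains $R_M$, $M \in \tmx(R)$.

\smallskip
(4) $\ra$ (5): Let $M \in \tmx(R)$, and let $P \subsetneq M$ be prime. Adjoining an element of $M \setminus P$ to a $t$-super rigid ideal in $M$, we obtain a $t$-super rigid ideal $I \subseteq M$ with $I \nsubseteq P$. Take $u$ and $c$ as in Lemmas~\ref{l:u} and \ref{l:c}, and let $y \in P$. As $c \notin PR_M$, we have $y \in cR_M=IR_M$. Hence $uy \in R_M$, and so $uy \in R$ by \eqref{e:pole}. Moreover, $(uy)I \subseteq yR \subseteq P$, so that $uy \in P$. Thus $uP \subseteq P$, whence $u^nP \subseteq R$ for all $n$. Since $u \notin R$, complete integral closure gives $P=(0)$.

\smallskip
(5) $\ra$ (2): It is enough to show that each $M \in \tmx(R)$ is essential. Take $c$ as in Lemma~\ref{l:c}, and let $x \in K \setminus R_M$. By (C) there is a least $n \ge 1$ for which $y:=c^nx \in R_M$. Then $y \notin cR_M$, so $c/y \in R_M$, and therefore $x^{-1}=c^{n-1}(c/y) \in R_M$.

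\smallskip
(2) $\ra$ (1): For each $M \in \tmx(R)$, choose $u_M$ satisfying \eqref{e:pole}. Since $u_M \notin R$, there is an essential prime $P$ with $u_M \notin R_P$. If $0 \ne b \in M$, then $b^nu_M \in R$ for some $n$ by (C) and \eqref{e:pole}, and so $b \in P$. Thus $M \subseteq P$, and $R_M \supseteq R_P$ is a valuation domain. In particular, $u_M^{-1} \in MR_M$, and (C) yields $K=R_M[u_M]$.

It remains to see that the defining family $\tmx(R)$ has finite character. Let $0 \ne a \in R$. For each $M$ we have $1/a \in R_M[u_M]$, so $s_M/a \in R[u_M]$ for some $s_M \in R \setminus M$. By (A) there is a finite set $\mc F \subseteq \tmx(R)$ such that no maximal $t$-ideal contains $\{s_M \mid M \in \mc F\}$. Given $N \in \tmx(R) \setminus \mc F$, pick $M \in \mc F$ with $s_M \notin N$. Then $1/a \in s_M^{-1}R[u_M] \subseteq R_N$ by \eqref{e:pole}, that is, $a \notin N$.
\end{proof}

\begin{remark} Three steps above have close antecedents. The ideal $I$ in (1) $\ra$ (3) is built as in the usual proof that finite $t$-character implies $t$-potency (\cite[Theorem 1.1(2)]{acz}; see also \cite{z}). The local statement behind (5) $\ra$ (2), that a one-dimensional local domain with a nonzero nonunit comparable element is a valuation domain, is known (see \cite{gmz}, \cite[Section 4]{fz}, and \cite[Corollary 1.12]{hz}). We have proved it by taking a least exponent, a device familiar from discrete valuation rings. The use of (A) in the last paragraph is adapted from the proof of \cite[Theorem 5.3]{hz}, with the equality $K=R_M[u_M]$ taking the place of products of powers of rigid ideals.
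\end{remark}

We end with a by-product of the argument. The domain $R$ is \emph{$t$-sharp} \cite{ghl,hz} if each maximal $t$-ideal $M$ admits an element $u$ satisfying \eqref{e:pole}. By Lemma~\ref{l:u} a $t$-potent domain is $t$-sharp, and this is the only consequence of $t$-potency used in (2) $\ra$ (1). Hence we have also proved:

\begin{corollary} \label{c:sharp} The generalized Krull domains are exactly the $t$-sharp essential domains of $t$-dimension one. \qed
\end{corollary}

An almost Dedekind domain is essential and has $t$-dimension one, its maximal $t$-ideals being its maximal ideals. Corollary~\ref{c:sharp} therefore contains Gilmer's theorem that a sharp almost Dedekind domain is Dedekind \cite[Theorem 3]{g}, without the passage through $v$-coherence made in \cite[Corollaries 5.6 and 5.7]{hz}.

\end{document}
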